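\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\leg}{\Lambda}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ccc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Bell}{Bell}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dfn#1{\textbf{#1}}

\begin{document}

\title[Links with Prescribed Fillings]{Legendrian Links with Prescribed Topological Types of Lagrangian Fillings}
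\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of an oriented exact Lagrangian filling of a Legendrian link is determined by the partition it induces on the components of the link. We show that, when the Thurston--Bennequin numbers are large, every family of partitions allowed by the linking and rotation numbers is exactly the family induced by the fillings of some link. In particular, the greatest number of non-homeomorphic fillings of an $n$-component link is the $n$th Bell number. For small Thurston--Bennequin numbers we find a further obstruction, and we reduce the existence problem to one about smooth ribbon surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Legendrian link in the standard contact $S^3$ knows a great deal about the topology of its Lagrangian fillings. Throughout this paper, links are oriented and have numbered components, and fillings are embedded, exact, and compatibly oriented. For a link $\leg=\leg_1\cup\dots\cup\leg_n$, write
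\[
t_i=\tb(\leg_i),\qquad r_i=\rot(\leg_i),\qquad a_{ij}=\lk(\leg_i,\leg_j)
\]
for its \dfn{classical invariants}. The components of a filling $L$ divide $\{1,\dots,n\}$ into the blocks of a partition $P(L)$. By a theorem of Chantraine \cite{chantraine}, the component corresponding to a block $S$ has genus
\begin{equation}\label{eq:genus}
g(S)=1+\sum_{i\in S}\frac{t_i-1}{2}+\sum_{i<j\in S}a_{ij}.
\end{equation}
Thus $P(L)$ determines $L$ up to homeomorphism, and the set $\PP(\leg)$ of partitions induced by fillings of $\leg$ records all of their topological types.

Cao, Gallup, Hayden, and Sabloff \cite{cghs} discovered that $\PP(\leg)$ can have more than one element. They called links with non-homeomorphic fillings \dfn{polyfillable}, and they built $n$-component links with $p(n)$ non-homeomorphic fillings, where $p(n)$ counts the partitions of the \emph{integer} $n$. Subsequent work has concentrated on different embeddings of a single surface. A link may have infinitely many fillings up to Hamiltonian isotopy \cite{casals-gao, casals-ng}, and a knot may have arbitrarily many up to smooth isotopy \cite{li-tange, cs-pan}. For homeomorphism types, we know of no improvement on the count $p(n)$. We consider the full geography problem:

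\begin{ques}\label{ques:main}
Which families of partitions are equal to $\PP(\leg)$ for a link $\leg$ with given classical invariants?
\end{ques}

Two restrictions are immediate. Disjoint surfaces have algebraically unlinked boundaries, and the boundary of an oriented Lagrangian has rotation number zero. Accordingly, we call a partition \dfn{admissible} if
\[
\sum_{i\in S}r_i=0\qquad\text{and}\qquad\sum_{i\in S,\ j\in S'}a_{ij}=0
\]
for every block $S$ and every other block $S'$. Our main theorem says that nothing else constrains $\PP(\leg)$ once the $t_i$ are large. (The parity condition in the statement holds for every Legendrian knot.)

\begin{thm}\label{thm:main}
Fix integers $r_i$ and $a_{ij}=a_{ji}$ for $1\le i,j\le n$, $i\ne j$. There is a number $T$ with the following property. For any integers $t_i\ge T$ with $t_i+r_i$ odd, and for any family $\PP$ of admissible partitions, there is a Legendrian link $\leg\subset(S^3,\xi_0)$ with classical invariants $(t_i,r_i,a_{ij})$ such that
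\[
\PP(\leg)=\PP .
\]
\end{thm}

The equality accounts for all fillings of $\leg$, decomposable or not. It gives the optimal form of the main theorem of \cite{cghs}. Let $\Bell(n)$ be the number of partitions of an $n$-element \emph{set}.

\begin{cor}\label{cor:bell}
There is an $n$-component Legendrian link whose fillings have exactly $k$ homeomorphism types if and only if $0\le k\le\Bell(n)$.
\end{cor}

For comparison, $\log p(n)$ grows like $\sqrt n$ and $\log\Bell(n)$ like $n\log n$; already $p(10)=42$ while $\Bell(10)=115975$. The comparison is by number of components, since our links have much larger Thurston--Bennequin numbers than those of \cite{cghs}. The count carries over to the algebraic curves considered by Boileau and Fourrier \cite{boileau-fourrier}.

\begin{cor}\label{cor:curves}
Among $n$-component oriented link types, the greatest number of non-homeomorphic pieces of non-singular algebraic curves in $B^4\subset\ccc^2$ that one link type bounds transversally is $\Bell(n)$.
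\end{cor}

One would like to replace the hypothesis $t_i\ge T$ by the evidently necessary condition that every block have $g(S)\ge0$. That statement is false.

\begin{thm}\label{thm:counter}
There are classical invariants for a $15$-component link, and a family $\PP$ of admissible partitions all of whose blocks satisfy $g(S)\ge0$, such that no link with these invariants has $\PP\subset\PP(\leg)$.
\end{thm}

The obstruction comes from the Arf invariant and applies equally to smooth surfaces. This is no accident: for arbitrary classical invariants, Lagrangian fillings can be found whenever suitable ribbon surfaces can.

\begin{thm}\label{thm:ribbon}
Fix classical invariants and a non-empty family $\PP$ of partitions. The following are equivalent:
\begin{enumerate}
\item Some Legendrian link $\leg$ with these invariants has $\PP\subset\PP(\leg)$.
\item Some Legendrian link $\leg$ with these invariants bounds, for each $P\in\PP$, a smooth ribbon surface in $B^4$ that induces $P$ and has Euler characteristic $-\tb(\leg)$.
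\end{enumerate}
If they hold, then there is a link $\leg'$ with $\PP(\leg')=\PP$ and with the same classical invariants, except that $t_1$ is increased by $2\lceil|\PP|/2\rceil-2$.
\end{thm}

We do not know whether the increase in $t_1$ is ever needed, and we do not estimate $T$. Non-orientable fillings are not considered.

The proofs have two halves. To create fillings, we attach several systems of handles to one stabilized link. This idea is due to Lazarev \cite{lazarev} in high dimensions and to Sabloff, Vela-Vick, and Wong \cite{svw} in dimension three, who used it to find upper bounds for the Lagrangian cobordism relation. What we add is control over the components and the genus. To exclude fillings, we twist pairs of handles about each other so many times that the linearized contact homology of any filling forces one of the two to be removable.

Section~\ref{sec:background} collects the facts we need about handles and augmentations. Section~\ref{sec:proofs} develops the two constructions and proves Theorem~\ref{thm:main}. The remaining results are proved in Section~\ref{sec:applications}.

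\section{Lagrangian Fillings and Augmentations}
\label{sec:background}

We work with fronts in $\rr^3$ and with fillings in its symplectization, which may be identified with fillings in $B^4$. A filling has no closed components \cite{gromov}. We write $\leg_S=\bigcup_{i\in S}\leg_i$, and we use $\sqcup$ for split union. The unknot with $\tb=-1$ is denoted by $U$, and a \dfn{standard unlink} is a split union of copies of $U$. An oriented cobordism $W$ from $\leg_-$ up to $\leg_+$ satisfies \cite{chantraine}
\begin{equation}\label{eq:chantraine}
\tb(\leg_+)-\tb(\leg_-)=-\chi(W),\qquad \rot(\leg_+)=\rot(\leg_-).
\end{equation}

\subsection{Constructions of Lagrangian Cobordisms}
\label{ssec:handles}

A \dfn{handle} on $\leg$ is an embedded Legendrian arc that meets $\leg$ only at its ends, transversally, and compatibly with the orientation in the sense of \cite[\S2]{svw}. If $A$ is a set of disjoint handles, Legendrian ambient surgery \cite{rizell:surgery} produces a link $\leg+A$ and an oriented exact cobordism from $\leg$ to $\leg+A$ with one saddle for each handle. The result depends only on the Legendrian isotopy class of the graph $\leg\cup A$, and the handles may be attached in any order. In the front, the surgery replaces the interior of each handle by two oppositely oriented vertical translates of it. If these two strands are cut at some point and closed off with cusps, the resulting fingers retract and the surgery is undone.

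A cobordism is \dfn{decomposable} if it is built from isotopies, births of split copies of $U$, and handle attachments \cite{ehk}. A split unknot can be kept in a small distant ball until it is needed, so we always put the births first. We call a cobordism \dfn{componentwise} if it is a disjoint union of connected surfaces $W_i$, with $W_i$ running from the $i$th component of one link to the $i$th component of the other. Such a cobordism preserves $r_i$ and $a_{ij}$, and it raises $t_i$ by twice the genus of $W_i$. It extends any filling to a filling with the same partition.

We use three elementary operations.

\begin{description}
\item[Sliding] Any isotopy of $\leg$ along itself extends to an ambient contact isotopy. Hence the ends of a set of handles $A$ may be moved along $\leg$ at will, keeping their cyclic order, without changing $\leg+A$. Two sets of handles may be slid independently and then made disjoint by a small perturbation.

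\item[Splitting] Place $U$ just above a horizontal strand of $\leg$, with the two neighboring strands oppositely oriented, and pinch those strands together. Two zigzags of opposite signs appear. Read backwards, this shows that a double stabilization $S_+S_-\leg$ carries a \dfn{splitting handle} $\alpha$ with
\[
S_+S_-\leg+\alpha=\leg\sqcup U .
\]
Here $U$ is formed from $\alpha$ and the short interval between its ends.

\item[Interleaving] Two handles are \dfn{interleaved} if their four ends alternate along an interval containing no other ends. Attaching either one splits off a circle, and attaching the other joins it back on. Together they give a componentwise cobordism of genus one.
\end{description}

We also need the theorem of Fuchs and Tabachnikov \cite{ft}, whose diagrammatic proof applies to links: smoothly isotopic Legendrian links become Legendrian isotopic after sufficiently many stabilizations. If corresponding components have equal rotation numbers, then double stabilizations suffice.

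\subsection{Augmentations}
\label{ssec:aug}

We use the commutative, ungraded Chekanov--Eliashberg algebra in characteristic $2$ \cite{chekanov, ens}. Take a \dfn{simple} front, that is, one whose right cusps all have the same $x$-coordinate, and put at least one base point on each component. The algebra is the polynomial ring over $\ff_2$ on the crossings, the right cusps, and an invertible variable $\tau$ for each base point.

The differential of \cite{ng} can be computed from left to right, as in \cite{sivek}. Over a generic value of $x$, number the strands from top to bottom. Let $M$ be the strictly upper triangular matrix whose entry $M_{ij}$ counts the half-disks that lie to the left of $x$ and end on strands $i$ and $j$. The rules are as follows.
\begin{itemize}
\item A left cusp in positions $p,p+1$ inserts two rows and columns, which vanish except for $M_{p,p+1}=1$.
\item A base point on strand $p$ conjugates $M$ by the diagonal matrix with $\tau^{\pm1}$ in position $p$ and $1$ elsewhere.
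\item A crossing $c$ in positions $p,p+1$ has $\partial c=M_{p,p+1}$. To pass it, set the entry $M_{p,p+1}$ to zero and then replace $M$ by $Q(c)^{-1}MQ(c)$. Here $Q(c)$ is the identity except for the block $\left(\begin{smallmatrix}c&1\\1&0\end{smallmatrix}\right)$ in positions $p,p+1$.
\item A right cusp $c$ in positions $p,p+1$ has $\partial c=1+M_{p,p+1}$. If it carries a base point, the term $1$ becomes $\tau^{\pm1}$, with opposite exponents for upward and downward cusps.
\end{itemize}

Let $\kk$ be a field of characteristic $2$. An \dfn{augmentation} is a ring homomorphism $\eps$ from the algebra to $\kk$ with $\eps\partial=0$. Its linearized complex $C^\eps$ is the $\kk$-vector space on the crossings and right cusps, with differential
\[
d^\eps c=\sum_b \eps\bigl(D_b(\partial c)\bigr)\,b,
\]
where $D_b$ is the partial derivative with respect to $b$. Let $h(\eps)$ be the dimension of the homology of $C^\eps$. Since $\eps(\partial c)=0$, passing a crossing merely conjugates $\eps(M)$. By induction from left to right,
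\begin{equation}\label{eq:square}
\eps(M)^2=0 .
\end{equation}

\begin{defn}\label{defn:decoration}
A \dfn{decoration} of a link assigns to each component a color and a weight in $\kk^*$. It is \dfn{$d$-small} if there is an augmentation $\eps$ such that
\begin{enumerate}
\item $\eps$ vanishes on all crossings between strands of different colors,
\item the weight of each component is the product of the values $\eps(\tau)$ over its base points, and
\item $h(\eps)\le d$.
\end{enumerate}
\end{defn}

Being $d$-small depends only on the Legendrian isotopy class of the decorated link. Indeed, an isotopy changes the algebra by a stable tame isomorphism \cite{chekanov, ens} that respects the link grading \cite{mishachev, ng}, and moving or merging base points only rescales generators \cite{ng-rutherford}. These operations preserve conditions (1)--(3).

Induction from left to right shows that condition (1) forces $\eps(M_{ij})=0$ whenever strands $i$ and $j$ have different colors. A link with a zigzag in its front has no augmentation \cite{chekanov}. On a standard unlink, the equations $\partial c=\tau^{\pm1}+1$ force all weights to be $1$.

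\begin{lem}\label{lem:filling}
Let $L$ be a filling of an $n$-component link $\leg$, and let $\kk$ be the fraction field of $R=\ff_2[H_1(L;\zz)]$. Color $\leg_i$ by the component of $L$ that contains it, and give it the weight $[\leg_i]\in H_1(L;\zz)\subset\kk^*$. This decoration is $(2n+\tb(\leg))$-small.
\end{lem}

\begin{proof}
Use one base point $\tau_i$ on each $\leg_i$. Counting holomorphic disks with boundary on $L$, together with their boundary classes, gives an augmentation $\eps$ with values in $R$ and with $\eps(\tau_i)=[\leg_i]$; see \cite{ehk} and \cite[\S3]{casals-ng}. The boundary of a once-punctured disk is connected, so $\eps$ vanishes on chords between different components of $L$.

Composing with the map $R\to\ff_2$ that sends $H_1(L;\zz)$ to $1$ gives the usual augmentation $\eps_L$. The Seidel isomorphism \cite{ekholm, rizell:lifting} says that $h(\eps_L)=\dim H_*(L;\ff_2)$. The rank of a matrix over $\kk$ is at least the rank of any specialization. Hence
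\[
h(\eps)\le h(\eps_L)=2b_0(L)-\chi(L)\le 2n+\tb(\leg). \qedhere
\]
\end{proof}

Finally, let $W$ be a cobordism from $\leg_-$ to $\leg_+$. A decoration of $\leg_+$ \dfn{descends} along $W$ to a decoration of $\leg_-$ if, on each component of $W$, all boundary circles have the same color and the product of the weights at the top equals the product at the bottom. This relation is transitive under concatenation. A decoration descends along a filling $L$, to the empty link, exactly when each block of $P(L)$ has a single color and total weight $1$.

\section{Links with Prescribed Fillings}
\label{sec:proofs}

We prove Theorem~\ref{thm:main} by first giving a link fillings for all admissible partitions (Theorem~\ref{thm:add}) and then removing the unwanted ones (Theorem~\ref{thm:select}).

\subsection{A First Example}
\label{ssec:example}

Let $Z=S_+S_-U$, so that $\tb(Z)=-3$ and $\rot(Z)=0$. Take two splitting handles $\alpha_1,\alpha_2$ on $Z$, slide them until they are interleaved, and make them disjoint. Then $Z+\alpha_1+\alpha_2$ is a knot with two disk fillings. One starts from the standard unlink $Z+\alpha_1$ and attaches $\alpha_2$; the other reverses the roles. The model for this picture is the pair of Lagrangian disks for $m(9_{46})$; see \cite{cns, li-tange}.

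Two features of the example drive what follows. First, both disks exist no matter how $\alpha_1$ and $\alpha_2$ are tangled with each other. Second, either handle can be removed, but removing both leaves $Z$, which has no augmentation. The first feature lets us superimpose fillings, and the second lets us use $Z$ as a switch.

\subsection{Adding a Filling}
\label{ssec:add}

By a \dfn{ribbon surface} we mean a smooth oriented surface in $B^4$ obtained from disks bounded by an unlink by attaching bands. It induces a partition just as a filling does.

\begin{lem}\label{lem:smooth}
If $P$ is admissible for $\leg$, then $\leg$ bounds a ribbon surface inducing $P$.
\end{lem}

\begin{proof}
Color the components by their blocks. It suffices to fuse each block into a knot and then reach an unlink by oriented band moves, each within a single color. After fusing, we have knots $K_1,\dots,K_s$ with vanishing linking numbers. Choose crossing changes that trivialize this link. A crossing between $K_a$ and $K_b$, with $a\le b$, can be changed by a band move on $K_a$ that splits off a small meridian of $K_b$ of color $a$. We obtain an unlink together with such meridians.

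If $a=b$, one further band move absorbs the meridian into $K_a$. If $a<b$, the total linking number between the two colors is still zero. The meridians of color $a$ around $K_b$ therefore come in oppositely oriented pairs, and a band move turns each pair into a split unknot.
\end{proof}

\begin{thm}\label{thm:add}
Suppose that a Legendrian link $\leg$ bounds a ribbon surface $F$, and that $\rot(\leg_S)=0$ for each block $S$ of $P(F)$. Then there is a componentwise decomposable cobordism, of total genus $-\frac12(\chi(F)+\tb(\leg))$, from $\leg$ to a link $\widetilde\leg$ that has a decomposable filling homeomorphic to $F$ and inducing $P(F)$.
\end{thm}

\begin{proof}
For each block $S$, let $F_S$ be the corresponding component of $F$, and put $\delta_S=-\frac12(\chi(F_S)+\tb(\leg_S))$. The slice-Bennequin inequality \cite{rudolph:slice} gives $\delta_S\ge0$. Since $\tb(\leg)=\sum_S\tb(\leg_S)$, the required genus is $\sum_S\delta_S$.

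\emph{Step 1: A Legendrian model of the bands.}
Shrink the bands of $F$ to small standard pieces of a link diagram, and convert the rest of the diagram to a front. This gives a smoothly trivial Legendrian link $\Gamma=\bigcup_c\Gamma_c$ with a set of handles $B$, such that $\leg^*=\Gamma+B$ is smoothly isotopic to $\leg$. Capping the cobordism from $\Gamma$ to $\leg^*$ with abstract disks gives a surface homeomorphic to $F$.

The ends of $B$ cut $\Gamma$ into pieces, which we call \emph{edges}. Each edge belongs to one component of $\Gamma$ and to one component of $\leg^*$. We regard these components as the vertices of a bipartite graph, whose connected components correspond to the blocks $S$. Solving along spanning trees proves the following.
\begin{itemize}
\item[$(*)$] Suppose that integers are assigned to the vertices, and that the two sides of each connected component have equal sums. Then there are integers on the edges whose sum at each vertex is the assigned one.
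\end{itemize}

\emph{Step 2: Stabilization.}
Stabilizing an edge changes the rotation numbers of its two vertices by the same amount. Within each block, $\Gamma$ and $\leg^*$ have the same total rotation number, and $\sum_{i\in S}r_i=0$. By $(*)$, we can therefore stabilize edges until $\rot(\leg_i^*)=r_i$ for all $i$ and $\rot(\Gamma_c)=0$ for all $c$.

Next, doubly stabilize every edge many times. By the Fuchs--Tabachnikov theorem, $\leg^*$ becomes isotopic to $\leg$ with $k_i$ double stabilizations on $\leg_i$. Likewise, $\Gamma$ becomes isotopic to a standard unlink with $l_c$ double stabilizations on its $c$th component. If $F_S$ has $u$ disks and $b$ bands, then \eqref{eq:chantraine} gives
\[
\tb(\leg_S)-2\sum_{i\in S}k_i=\Bigl(-u-2\sum_c l_c\Bigr)+b,
\]
where $c$ runs over the disks of $F_S$. Hence $\sum_c l_c=\sum_{i\in S}k_i+\delta_S$.

Choose integers $\delta_i\ge0$ with $\sum_{i\in S}\delta_i=\delta_S$. By $(*)$, there are integers $m_e$ on the edges such that
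\[
\sum_{e\subset\Gamma_c}m_e=l_c,\qquad \sum_{e\subset\leg^*_i}m_e=k_i+\delta_i .
\]
A further double stabilization of $e$ raises $m_e$ and the adjacent $l_c$ and $k_i$ by one. We may therefore assume that all $m_e\ge0$.

\emph{Step 3: Two systems of handles.}
The link $\Gamma$ has a set $A'$ of splitting handles, $l_c$ of them on $\Gamma_c$, such that $\Gamma+A'$ is a standard unlink. Slide them so that exactly $m_e$ of them have their ends in disjoint short intervals of the edge $e$, and make them disjoint from $B$. They are then also handles on $\leg^*$, and $k_i+\delta_i$ of them lie on $\leg_i^*$.

Similarly, $\leg^*$ has a set $A$ of splitting handles, $k_i$ of them on $\leg_i^*$, such that $\leg^*+A$ is the split union of $\leg$ and a standard unlink. Slide them so that each is interleaved with its own member of $A'$, and make $A$ disjoint from $A'$. Lastly, add a set $E$ of arbitrary further handles, one interleaved with each member of $A'$ that is still unpaired. Define
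\[
\widetilde\leg=\leg^*+A+A'+E .
\]

\emph{Step 4: The cobordism and the filling.}
Starting from $\leg$, create unknots to obtain $\leg^*+A$, and then attach $A'\cup E$. Each new unknot is joined to its parent component by one member of $A'$. The remaining handles form $\delta_i$ interleaved pairs on the $i$th component. This cobordism is componentwise and has total genus $\sum_i\delta_i=\sum_S\delta_S$.

For the filling, start from the standard unlink $\Gamma+A'$, attach $B$, and then attach $A\cup E$. Each disk split off by a member of $A'$ is joined to its parent disk by exactly one member of $A\cup E$. Abstractly, these disks and bands cancel. What remains is one disk for each $\Gamma_c$ together with the bands $B$, which is $F$.
\end{proof}

\subsection{The Locking Construction}
\label{ssec:lock}

Write $\sigma_p$ for a crossing between the strands in positions $p$ and $p+1$ of a front. Let $T_N$ be the tangle in which four strands enter from the left, pass through $\sigma_2^{2N}$, and end in two right cusps joining positions $1,2$ and positions $3,4$.

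\begin{defn}
Two handles $\alpha$ and $\beta$ are \dfn{$N$-locked} if some front of the graph meets a rectangle exactly in $T_N$, with one arc of $T_N$ in $\alpha$ and the other in $\beta$.
\end{defn}

Any two disjoint handles can be locked. Create a right cusp on each by a Reidemeister~I move, push the two cusps next to each other to form $T_0$, and replace $T_0$ by $T_N$. \emph{If either handle is deleted, this replacement does not change the isotopy class of the remaining graph.} Several pairs can be locked at once in disjoint rectangles. A lock is unaffected by attaching or deleting other handles.

\begin{lem}\label{lem:lock}
Let $\alpha$ and $\beta$ be $N$-locked handles on $\Gamma$, and let $d<2N-17$. Every $d$-small decoration of $\Gamma+\alpha+\beta$ descends, along the appropriate saddle, to a $(d+5)$-small decoration of $\Gamma+\alpha$ or of $\Gamma+\beta$.
\end{lem}

\begin{proof}
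All four ends of $T_N$ lie on its left side, so Reidemeister~II and~III moves carry it to the far right of the front. Perform the surgeries, and push all other right cusps to the right, passing above or below the tangle. We obtain a simple front of $\Gamma+\alpha+\beta$. Its right end contains eight adjacent strands, which we number $1,\dots,8$. Strands $1$--$4$ come from $\alpha$ and strands $5$--$8$ from $\beta$, say. They pass through
\[
(\sigma_4\sigma_3\sigma_5\sigma_4)^{2N}\,\sigma_2\,\sigma_6
\]
and then end in four right cusps. We call the first factor the \emph{box} and its $2N$ subfactors \emph{blocks}. We may assume that all other crossings, all left cusps, and all base points lie to the left of the box. Let $\eps$ be an augmentation as in Definition~\ref{defn:decoration}.

Let $c_1,\dots,c_4$ be the crossings of one block, in order, and let $M$ be the matrix on its left. The rules of Section~\ref{ssec:aug} give
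\begin{equation}\label{eq:block}
\begin{aligned}
\partial c_1&=M_{45}, & \partial c_2&=M_{35}+M_{34}c_1,\\
\partial c_3&=M_{46}+c_1M_{56},\qquad & \partial c_4&=M_{36}+c_2M_{56}+M_{34}c_3 .
\end{aligned}
\end{equation}
They also show that passing the block interchanges $M_{34}$ and $M_{56}$, and sets $M_{35}$, $M_{36}$, $M_{45}$, and $M_{46}$ to zero. Let $f$ and $g$ be the entries $M_{34}$ and $M_{56}$ on the left of the box. Since the number of blocks is even, these entries are again $f$ and $g$ on the right of the box.

\emph{Claim: $\eps(f)$ and $\eps(g)$ are not both zero.}
Suppose that they are. Let $V\subset C^\eps$ be spanned by the crossings $c_1$ of all blocks but the first, and let $\pi\colon C^\eps\to V$ be the coordinate projection. By \eqref{eq:block}, $V$ consists of cycles, and it has dimension $2N-1$. We bound $\pi(\im d^\eps)$ by considering three kinds of generator $c$.
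\begin{itemize}
\item If $c$ lies in or to the left of the first block, then $\partial c$ does not involve the basis of $V$. Hence $\pi d^\eps c=0$.
\item If $c$ lies in a later block, then $\partial c$ is in the ideal generated by $f$ and $g$. These two polynomials do not involve the basis of $V$ and are killed by $\eps$, so again $\pi d^\eps c=0$.
\item Suppose that $c$ lies to the right of the box. Let $Q$ be the $4\times4$ matrix obtained by multiplying the matrices $Q(b)$, restricted to strands $3$--$6$, over the crossings $b$ of the box. It has determinant $1$. On the right of the box, the entries of $M$ with both indices in $\{3,\dots,6\}$ are $f$, $g$, or $0$. The other entries are unchanged, or else have been multiplied by $Q$ or $Q^{-1}$. Thus $\partial c$ depends on the crossings of the box only through the $16$ entries of $Q$. By the chain rule, all such vectors $\pi d^\eps c$ lie in one subspace of dimension at most $16$.
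\end{itemize}
It follows that $\dim(V\cap\im d^\eps)\le16$. Hence $h(\eps)\ge 2N-17>d$, a contradiction. This proves the claim.

Suppose that $\eps(f)=u\ne0$; the case $\eps(g)\neq0$ is the same with strands $5$--$8$ in place of $1$--$4$. Now let $M$ be the matrix on the right of the box, so that $\eps(M_{34})=u$. Let $a$ be the final crossing $\sigma_2$. The two cusps that follow $a$ give
\[
\eps(M_{13}+M_{12}a)=1=\eps(M_{24}+aM_{34}).
\]
Substituting into the $(1,4)$ entry of \eqref{eq:square}, we find
\[
0=\eps(M_{12}M_{24}+M_{13}M_{34})=\eps(M_{12})+\eps(M_{34}).
\]
Thus $\eps(M_{12})=u$ as well.

Replace the crossing $a$ by two horizontal strands. This cuts the band along $\alpha$ and closes each half with a cusp, so it gives a simple front of $\Gamma+\beta$. Put new base points $\tau,\tau'$ on these two cusps. One cusp is oriented upward and the other downward, so their differentials are $\tau^{\pm1}+M_{12}$ and $\tau'^{\,\mp1}+M_{34}$. All other differentials are unchanged. We therefore obtain an augmentation $\eps'$ by setting $\eps'(\tau)=u^{\pm1}$ and $\eps'(\tau')=u^{\mp1}$, and keeping all other values of $\eps$.

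Since $\eps(M_{34})\ne0$, strands $3$ and $4$ have the same color, and hence so do all of strands $1$--$4$. The coloring thus passes to the new front. Since also $\eps'(\tau\tau')=1$, the decoration descends. Finally, the generators other than $a$ and the two cusps span a common subcomplex of $C^\eps$ and $C^{\eps'}$, of codimensions $3$ and $2$ respectively. Hence $h(\eps')\le h(\eps)+5$.
\end{proof}

\subsection{Selecting Fillings}
\label{ssec:select}

We now connect the switch $Z$ to a link by means of locks.

\begin{thm}\label{thm:select}
Let $m\ge0$ be even, and let $L_1,\dots,L_m$ be decomposable fillings of $\leg$, not necessarily distinct. There is a link $\leg'$ with
\[
\PP(\leg')=\{P(L_1),\dots,P(L_m)\}
\]
whose classical invariants are those of $\leg$, except that $t_1$ is replaced by $t_1+m-2$.
\end{thm}

\begin{proof}
Suppose that each $L_j$ has at most $q$ saddles. Put $d=2n+\tb(\leg)+m-2$, and choose $N$ with $2N-17>d+5(m+q)$. All locks below are $N$-locks.

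\emph{Step 1: One handle for each filling.}
For each $j$, we construct a handle $\alpha_j$ on $\leg\sqcup Z$, with both ends on $Z$, that has the following property.
\begin{itemize}
\item[$(\dagger)$] The link $(\leg\sqcup Z)+\alpha_j$ has a filling that is abstractly the union of $L_j$ and two disks, the disks being bounded by $Z+\alpha_j$. Every $(d+5m)$-small decoration descends along this filling.
\end{itemize}

Present $L_j$ as a sequence $\leg^0,\dots,\leg^s=\leg$, where $s\le q$, the link $\leg^0$ is a standard unlink, and $\leg^i=\leg^{i-1}+\beta^i$. We define handles $\alpha^i$ on $\leg^i\sqcup Z$ inductively, and we write $X^i=(\leg^i\sqcup Z)+\alpha^i$. Let $\alpha^0$ be the usual splitting handle on $Z$, so that $X^0$ is a standard unlink.

Given $\alpha^{i-1}$, make it disjoint from $\beta^i$ and lock the two together. Deleting the first handle of the locked pair leaves a graph isotopic to $(\leg^{i-1}\cup\beta^i)\sqcup Z$. After an ambient isotopy, the first handle is therefore a handle on $\leg^i\sqcup Z$, and we take it to be $\alpha^i$. The link $X^i$ is obtained by attaching both handles of the locked pair. Omitting the second gives $X^{i-1}$, while omitting the first gives $\leg^i\sqcup Z$.

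The link $\leg^i\sqcup Z$ has no augmentation. By Lemma~\ref{lem:lock}, a $d'$-small decoration of $X^i$ with $d'<2N-17$ must therefore descend to a $(d'+5)$-small decoration of $X^{i-1}$. In this way a $(d+5m)$-small decoration of $X^s$ descends to $X^0$. There all weights are $1$, so it descends along the disks as well. Thus $\alpha_j=\alpha^s$ satisfies $(\dagger)$.

\emph{Step 2: The link.}
Choose a handle $\alpha_0$ from $\leg_1$ to $Z$ whose front avoids a zigzag of $Z$. Slide $\alpha_1,\dots,\alpha_m$ along $Z$ so that they form $m/2$ interleaved pairs in disjoint intervals, away from $\alpha_0$. Make $\alpha_0,\dots,\alpha_m$ disjoint, and lock every two of them. None of this changes any of the links $(\leg\sqcup Z)+\alpha_j$. Define
\[
\leg'=(\leg\sqcup Z)+\alpha_0+\alpha_1+\dots+\alpha_m .
\]
The interleaved pairs turn $Z$ into a knot, and $\alpha_0$ joins that knot to $\leg_1$. Hence $\leg'$ has $n$ components. Its first component is obtained from $\leg_1\sqcup Z$ by $m+1$ saddles in the complement of the others. The linking and rotation numbers are therefore unchanged, and $\tb(\leg'_1)=t_1-3+(m+1)$.

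For $1\le j\le m$, extend the filling in $(\dagger)$ by attaching the remaining $m$ handles. They join the two disks to each other and to the component containing $\leg_1$, and they make no other new connections. The resulting filling $L_j'$ of $\leg'$ has $P(L_j')=P(L_j)$, whatever the order of attachment.

\emph{Step 3: There are no other partitions.}
Let $L$ be any filling of $\leg'$. Its decoration from Lemma~\ref{lem:filling} is $d$-small. As long as two of the handles $\alpha_0,\dots,\alpha_m$ remain, they are locked, and Lemma~\ref{lem:lock} removes one of them. After $m$ steps we reach a $(d+5m)$-small decoration of $(\leg\sqcup Z)+\alpha_j$ for some $j$. We have $j\ne0$, because $(\leg\sqcup Z)+\alpha_0$ has a zigzag. By $(\dagger)$, the decoration of $\leg'$ descends along $L_j'$.

Let $S$ be a block of $P(L_j)$. The sublink $\leg'_S$ has a single color, so it lies in the boundary of one component $L_0$ of $L$. It has total weight $1$, so $\sum_{i\in S}[\leg_i']=0$ in $H_1(L_0;\zz)$. On a connected oriented surface, the only relations among the boundary circles are the multiples of their total sum. Hence $\leg_S'=\partial L_0$. This holds for every block, so $P(L)=P(L_j)$.
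\end{proof}

\subsection{Proof of the Main Theorem}
\label{ssec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a smooth link with linking numbers $a_{ij}$, make it Legendrian, and stabilize it to have rotation numbers $r_i$. Apply Lemma~\ref{lem:smooth} and Theorem~\ref{thm:add} to each admissible partition in turn. Each cobordism is componentwise and decomposable, so it preserves $a_{ij}$, $r_i$, and the partitions already realized by decomposable fillings. We end with a link $\widehat\leg$ that has a decomposable filling for every admissible partition. Put
\[
T=\max_i\tb(\widehat\leg_i)+\Bell(n).
\]

Given $t_i$ and $\PP$, let $m=2\lceil|\PP|/2\rceil$, so that $m-2<\Bell(n)$. Attaching an interleaved pair of handles raises the Thurston--Bennequin number of one component by $2$ and extends all decomposable fillings. Since $t_i\equiv\tb(\widehat\leg_i)\pmod 2$, we can use such pairs to reach the values $t_1-m+2,t_2,\dots,t_n$. Choose a decomposable filling for each member of $\PP$, list one of them twice if $|\PP|$ is odd, and apply Theorem~\ref{thm:select}.
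\end{proof}

\section{Applications and Limits of Theorem~\ref{thm:main}}
\label{sec:applications}

\subsection{Counting Homeomorphism Types}

\begin{proof}[Proof of Corollary~\ref{cor:bell}]
The upper bound follows from \eqref{eq:genus}. Conversely, take all $r_i$ and $a_{ij}$ to be zero, so that every partition is admissible. Let $t_i=2^{s+i}+1$ with $s$ large. Then
\[
g(S)=1+2^{s-1}\sum_{i\in S}2^i,
\]
and this number determines $S$. Fillings with different partitions are therefore non-homeomorphic. Apply Theorem~\ref{thm:main} to any family of $k$ partitions.
\end{proof}

\subsection{Algebraic Curves}
\label{ssec:curves}

We use the following chain of results from \cite[\S\S4.1--4.2]{cghs}. A Lagrangian filling can be perturbed to a symplectic surface with positive transverse boundary. Such a surface is quasipositive by \cite{bo}, and in particular it is ribbon. A quasipositive surface is in turn isotopic to a piece of a non-singular algebraic curve by \cite{rudolph:algebraic}.

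\begin{proof}[Proof of Corollary~\ref{cor:curves}]
Apply these results to a link with $\Bell(n)$ non-homeomorphic fillings. This gives the lower bound. For the upper bound, each component of a piece of a non-singular curve is quasipositive by \cite{bo}. It therefore has the largest Euler characteristic among oriented surfaces in $B^4$ with the same boundary and no closed components \cite{rudolph:slice}. Once again, the partition determines the homeomorphism type.
\end{proof}

\subsection{Arbitrary Thurston--Bennequin Numbers}

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Fillings are ribbon by Section~\ref{ssec:curves}, so (1) implies (2).

Conversely, let $F$ be a ribbon surface for $\leg$ with $\chi(F)=-\tb(\leg)$. Summing the slice-Bennequin inequalities
\[
\tb(\leg_S)+|\rot(\leg_S)|\le-\chi(F_S)
\]
over the blocks shows that each $\rot(\leg_S)$ vanishes. Theorem~\ref{thm:add} then gives a decomposable \emph{concordance} to a link with a decomposable filling inducing $P(F)$. This concordance preserves the classical invariants. It has no maxima, so it extends the other ribbon surfaces to ribbon surfaces of the same topological types. Repeating the construction for each member of $\PP$ proves (1), with decomposable fillings. The last assertion now follows from Theorem~\ref{thm:select}.
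\end{proof}

\begin{rem}
When $F$ is a disk, Theorem~\ref{thm:add} says that every ribbon Legendrian knot with $\tb=-1$ admits a decomposable concordance to a knot with a decomposable disk filling. It is conjectured that the original knot already bounds a Lagrangian disk. See \cite{cns} for the conjecture for knot types, and \cite{bz} for the version with a fixed Legendrian representative and a proof in a special case.
\end{rem}

\subsection{An Obstruction in Genus Zero}

Recall that a link is \dfn{proper} if each component has even linking number with the union of the others. A proper link has an Arf invariant, equal to that of any knot with which it cobounds a connected planar surface \cite{robertello}. This invariant is additive under split union, and it vanishes if the link bounds a connected planar surface in $B^4$.

Murakami and Nakanishi \cite{mn} proved that links with the same linking numbers are related by $\Delta$-moves, and that a $\Delta$-move changes the Arf invariant of a knot. Fusing components away from the move shows that it also changes the Arf invariant of a proper link. The move involves three strands, and it becomes an isotopy when any one of them is deleted. We combine these facts in a parity argument modeled on that of Conway and Gordon \cite{conway-gordon}.

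\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Index the components by $\{o,\infty\}\cup I_1\cup I_2\cup I_3$, where $|I_1|=|I_2|=3$ and $|I_3|=7$. Set all $r_i=0$. Put $a_{ij}=1$ when $i$ and $j$ lie in the same set $I_\nu$. The remaining linking numbers vanish, except for those in the following table.
\[
\begin{array}{c|rrrr}
i & o & I_1 & I_2 & I_3\\ \hline
t_i & 11 & 1 & -5 & -5\\
a_{i\infty} & -12 & -2 & 4 & 0
\end{array}
\]
Let $t_\infty$ be a large odd number. Let $\mathcal F$ be the family of sets $S$ that contain $o$, omit $\infty$, and whose \emph{type} $(x,y,z)=(|S\cap I_1|,|S\cap I_2|,|S\cap I_3|)$ is one of
\[
(1,1,1),\qquad(1,3,7),\qquad(3,1,3),\qquad(3,3,1).
\]
Let $\PP$ consist of the partitions $\{S,S^c\}$ with $S\in\mathcal F$. We compute
\begin{align*}
g(S)&=6-3y-3z+\binom x2+\binom y2+\binom z2,\\
\sum_{i\in S,\ j\notin S}a_{ij}&=x(3-x)+y(3-y)+z(7-z)-2x+4y-12 .
\end{align*}
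Both expressions vanish for all four types. Also $g(S^c)\ge0$, since $t_\infty$ is large. Thus $\PP$ satisfies the hypotheses of the theorem.

Let $K$ be any smooth link indexed by $\{o\}\cup I_1\cup I_2\cup I_3$ with the linking numbers above. For $S\in\mathcal F$, the sublink $K_S$ is proper because $x$, $y$, and $z$ are odd. We claim that
\begin{equation}\label{eq:arf}
\sum_{S\in\mathcal F}\Arf(K_S)\equiv1\pmod 2 .
\end{equation}
This proves the theorem. Indeed, if $\PP\subset\PP(\leg)$, then every $\leg_S$ with $S\in\mathcal F$ bounds a connected planar surface, and every term in \eqref{eq:arf} vanishes.

We first show that the sum does not depend on $K$. Consider a $\Delta$-move, and let $J$ be the set of at most three components involved in it. The move changes $\Arf(K_S)$ exactly when $J\subset S$. We must therefore check that $J$ lies in an even number of members of $\mathcal F$.

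Put $j_\nu=|J\cap I_\nu|$. The number of $s$-element subsets of $I_\nu$ that contain $J\cap I_\nu$ is $\binom{|I_\nu|-j_\nu}{s-j_\nu}$. For $s\in\{1,3,7\}$ with $s\le|I_\nu|$, this is one of $1,3,5,7,15,35$, unless $s=1$ and $j_\nu\ge2$, in which case it is $0$. If all $j_\nu\le1$, then each of the four types contributes an odd number of sets. Otherwise exactly one $j_\nu$ is at least $2$. In that case the two types whose $\nu$th entry exceeds $1$ contribute odd numbers, and the other two contribute nothing. In both cases the total is even.

It remains to evaluate the sum for one link. Take the split union of an unknot and the torus links $T(3,3)$, $T(3,3)$, and $T(7,7)$. Then $K_S$ is the split union of an unknot with $T(x,x)$, $T(y,y)$, and $T(z,z)$. Smoothing $s-1$ crossings fuses $T(s,s)$ into the knot $T(s,s-1)$, whose Arf invariant is $(s^2-1)(s^2-2s)/24$ modulo $2$. For $s=1,3,7$ this equals $0,1,0$. Hence $\Arf(K_S)=1$ precisely when $S$ has type $(1,3,7)$. There are three such sets, which proves \eqref{eq:arf}.
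\end{proof}

\end{document}
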